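\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ho}{\mathbf H}
\newcommand{\A}{\mathbf A}
\newcommand{\U}{\mathbf U}
\newcommand{\ta}{\mathbf a}
\newcommand{\tb}{\mathbf b}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\HV}{\mathrm{HV}}
\newcommand{\F}{\mathsf F}
\newcommand{\ve}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ptR}{\operatorname{pt}_R}
\newcommand{\ptL}{\operatorname{pt}_L}
\newcommand{\br}[1]{\langle #1\rangle}
\newtheorem{theo}{Theorem}[section]
\newtheorem{Lem}[theo]{Lemma}
\newtheorem{Prop}[theo]{Proposition}
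\newtheorem{Cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}

\begin{document}
\title{Modified symmetrized integrals without semisimple degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the modified Hennings--Virelizier invariant to $G$-manifolds whose cohomology class takes no value in a semisimple degree. It is enough that tensor products of modules of suitable degrees be projective. In finite type, and for unrolled quantum groups, this is the exact range of the modified integral.
\end{abstract}
\maketitle

\section{Introduction}
Hennings \cite{He} obtained invariants of $3$-manifolds from the integral of a ribbon Hopf algebra. Virelizier \cite{V1} did the same for Hopf $G$-coalgebras $\Ho=\{\Ho_a\}_{a\in G}$. When $G$ is commutative his construction gives an invariant $\HV$ of pairs $(M,\omega)$ with $\omega\in H^1(M,G)$. This invariant is often zero if $\Ho_0$ is not semisimple.

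Geer, Ha and Patureau-Mirand \cite{GHP1,GHP2} renormalized it by means of a modified symmetrized integral. They construct such an integral on the degrees $a$ for which $\Ho_a$ is finite dimensional and semisimple over an algebraically closed field \cite[Theorem 3.5]{GHP2}. This yields an invariant $\HV'(M,\omega)$ when $\omega$ takes one of these degrees as a value \cite[Theorem 3.11]{GHP2}. The categorical constructions of \cite{CGP,DGP2} have the same restriction: without a semisimple value, they need a graph with a projective color inside $M$.

We show that no semisimple degree is needed. The idea is to cut several surgery components at once. Call a tuple of degrees $(a_1,\dots,a_n)$ \emph{separable} if, over an algebraic closure, all tensor products $V_1\otimes\cdots\otimes V_n$ of modules of these degrees are projective. For $n=1$ this is semisimplicity. For $n\ge2$ it can hold when no element of the group generated by the $a_i$ is a semisimple degree. We prove the following.
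\begin{itemize}
\item Over any field, there is an explicit modified integral $\mu'$ on all separable tuples (Theorem \ref{T:exist}). It extends $\HV'$ to every $(M,\omega)$ such that the image of $\omega$ contains the entries of a separable tuple (Theorem \ref{T:inv}).
\item In finite type, $\mu'$ is unique up to a scalar and extends to no further tuple (Theorem \ref{T:unique}). On the new manifolds, the construction of \cite{GHP2} gives zero whenever it applies, for every choice of modified symmetrized integral (Proposition \ref{P:compare}).
\item For the unrolled quantum group of a simple Lie algebra, at the roots of unity specified in Section \ref{S:ex}, the condition is that each root be nontrivial on some value of $\omega$ (Theorem \ref{T:qg}). The earlier condition asks for one value on which all roots are nontrivial. The new range is strictly larger in every rank at least $2$, and the invariant does not vanish identically for any allowed image of $\omega$ (Corollary \ref{C:qg}).
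\end{itemize}
One cannot simply delete semisimplicity from \cite[Theorem 3.5]{GHP2}: a degree may carry no nonzero modified integral at all (Proposition \ref{P:none}). We do not classify the modified integrals on non-separable tuples, which by Theorem \ref{T:unique} never extend $\mu'$.

Our main tool is Higman's norm map \cite{Hi,Br}. The formula for $\mu'$ is modeled on the trace that this map defines on projective modules of a symmetric algebra, and on the relation between modified traces and integrals found in \cite{BBG,Ha}. The stabilization used in the proof of invariance is adapted from \cite{GHP2}.

Section \ref{S:int} contains the algebraic results and Section \ref{S:inv} the topological ones. Section \ref{S:ex} treats quantum groups and a finite example.

\section{The modified symmetrized integral on several strands}\label{S:int}
Let $\K$ be a field and $G$ a commutative group, written additively. We follow the definitions of \cite[Section 2]{GHP2}. We use Sweedler notation and omit degrees when they are clear.

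\subsection{Cores and dual bases}
Let $\Ho$ be a Hopf $G$-coalgebra with all $\Ho_a\ne0$, with a pivot $g$ and a symmetrized integral $\mu$. Thus $g$ is grouplike, $S^2(x)=gxg^{-1}$, and
\begin{equation}\label{E:mu}
\mu(x_{(1)})x_{(2)}=\mu(x)g^{-1},\qquad \mu(xy)=\mu(yx),\qquad \mu\circ S=\mu.
\end{equation}
The first identity applied to $S(x)$ gives
\begin{equation}\label{E:left}
x_{(1)}\mu(x_{(2)})=\mu(x)g.
\end{equation}
The ribbon examples coming from quantum groups are not of finite type. The next definition lets us treat them together with those that are.

\begin{Def}
A \emph{core} of $\Ho$ is a finite type sub Hopf $G$-coalgebra $\A$ containing $g$, such that $\mu$ is nonzero on $\A_0$.
\end{Def}

We fix a core $\A$. If $\Ho$ has finite type we always take $\A=\Ho$.

The form $\mu(g^{-1}\,\cdot\,)$ is a nonzero right integral on $\A_0$. By the Larson--Sweedler theorem (see \cite{Ra}), the pairing $\mu(xy)$ is nondegenerate on $\A_0$, and there is $\Lambda\in\A_0$ with $\mu(\Lambda)=1$ and $x\Lambda=\ve(x)\Lambda$ for all $x\in\A_0$. Since $\mu(\Lambda xy)=\ve(x)\ve(y)=\ve(x)\mu(\Lambda y)$ for $y\in\A_0$, we also have $\Lambda x=\ve(x)\Lambda$.

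\begin{Lem}\label{L:dual}
The pairing $\mu(xy)$ is nondegenerate on each $\A_a$. If $\{e_i\}$ and $\{e^i\}$ are dual bases for it, then
\begin{equation}\label{E:cas}
\sum_i e_i\otimes e^i=\Lambda_{(1)}\otimes g^{-1}S(\Lambda_{(2)})=S(\Lambda_{(1)})g\otimes\Lambda_{(2)},
\end{equation}
where the coproducts are $\Delta_{a,-a}$ and $\Delta_{-a,a}$ respectively.
\end{Lem}
\begin{proof}
Let $x\in\A_a$. Simplify $x_{(1)}\Lambda_{(1)}\otimes S^{-1}(x_{(3)})x_{(2)}\Lambda_{(2)}$ once by the antipode axiom and once by the property of $\Lambda$, then apply $\Id\otimes S$. This gives the first identity below, and the second is its mirror image:
\begin{align*}
x\Lambda_{(1)}\otimes S(\Lambda_{(2)})&=\Lambda_{(1)}\otimes S(\Lambda_{(2)})x,\\
S(\Lambda_{(1)})\otimes\Lambda_{(2)}x&=xS(\Lambda_{(1)})\otimes\Lambda_{(2)}.
\end{align*}
With \eqref{E:mu} and \eqref{E:left} we get
$$\mu(x\Lambda_{(1)})\,g^{-1}S(\Lambda_{(2)})=x=S(\Lambda_{(1)})g\,\mu(\Lambda_{(2)}x).$$
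These equalities prove both claims.
\end{proof}

\subsection{Separable tuples}
For a nonempty tuple $\ta=(a_1,\dots,a_n)$ of elements of $G$, put $|\ta|=\sum a_j$ and $\Ho_\ta=\Ho_{a_1}\otimes\cdots\otimes\Ho_{a_n}$. Define $\A_\ta$, $\mu_\ta$ and $g_\ta$ as tensor products in the same way. Let $\Delta_\ta:\Ho_{|\ta|}\to\Ho_\ta$ be the iterated coproduct. Write $C(\Ho_\ta)$ for the commutant of its image, and $C(\A_\ta)$ for the commutant of $\Delta_\ta(\A_{|\ta|})$ in $\A_\ta$. The concatenation of two tuples is denoted by $\ta\tb$.

Using dual bases of $\A_{|\ta|}$, define the \emph{norm}
$$N:\Ho_\ta\to\Ho_\ta,\qquad N(y)=\sum_i\Delta_\ta(e_i)\,y\,\Delta_\ta(e^i).$$

\begin{Lem}\label{L:norm}
Let $y,y'\in\Ho_\ta$ and $w\in\Ho_\tb$.
\begin{enumerate}
\item $N(y)$ commutes with $\Delta_\ta(\A_{|\ta|})$. If $x$ commutes with $\Delta_\ta(\A_{|\ta|})$, then $N(yx)=N(y)x$.
\item $\mu_\ta(N(y)y')=\mu_\ta(yN(y'))$.
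\item $N(y\otimes g_\tb)=N(y)\otimes1$ and $N(g_\ta^{-1}\otimes w)=1\otimes N(w)$. Also $N(g_\ta)=\ve(\Lambda)1$.
\end{enumerate}
\end{Lem}
\begin{proof}
As in any symmetric algebra, $\sum xe_i\otimes e^i=\sum e_i\otimes e^ix$ for $x\in\A_{|\ta|}$, and $\sum e_i\otimes e^i=\sum e^i\otimes e_i$. Since $\mu_\ta$ is a trace, (1) and (2) follow.

For (3), use the two expressions in \eqref{E:cas}. Omitting $\Delta_\ta$ and $\Delta_\tb$, they give
\begin{align*}
N(y\otimes g)&=\Lambda_{(1)}yg^{-1}S(\Lambda_{(4)})\otimes\Lambda_{(2)}S(\Lambda_{(3)}),\\
N(g^{-1}\otimes w)&=S(\Lambda_{(2)})\Lambda_{(3)}\otimes S(\Lambda_{(1)})gw\Lambda_{(4)},
\end{align*}
and $N(g)=\Lambda_{(1)}S(\Lambda_{(2)})$. The antipode axiom finishes the proof.
\end{proof}

\begin{Def}
The tuple $\ta$ is \emph{separable} if $N(u)=1$ for some $u\in\A_\ta$.
\end{Def}

This is a linear equation in $u$, so separability is unaffected by field extensions. The next proposition identifies it with the condition of the introduction.

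\begin{Prop}\label{P:crit}
For $\K$ algebraically closed, the following are equivalent.
\begin{enumerate}
\item $\ta$ is separable.
\item Every $\A_\ta$-module is projective over $\A_{|\ta|}$.
\item $V_1\otimes\cdots\otimes V_n$ is projective over $\A_{|\ta|}$ whenever each $V_j$ is a simple $\A_{a_j}$-module.
\end{enumerate}
In particular, $(a)$ is separable if and only if $\A_a$ is semisimple.
\end{Prop}
\begin{proof}
Higman's criterion \cite{Hi,Br} says that an $\A_{|\ta|}$-module $V$ is projective if and only if $\Id_V=\sum e_i\phi e^i$ for some $\phi\in\End_\K(V)$. Taking for $\phi$ the action of $u$ shows that (1) implies (2). Clearly (2) implies (3).

Assume (3) and let $I$ be the radical of $\A_\ta$. Then $\A_\ta/I$ is the product of the algebras $\End_\K(V_1\otimes\cdots\otimes V_n)$. By the criterion there is $y\in\A_\ta$ with $N(y)\in1+I$. Thus $N(y)$ is invertible, and $u=yN(y)^{-1}$ has norm $1$ by Lemma \ref{L:norm}(1).
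\end{proof}

\subsection{Existence, uniqueness and optimality}
On $\Ho_\ta\otimes\Ho_\tb$ define the partial traces
$$\ptR(y\otimes w)=\mu_\tb(g_\tb w)\,y,\qquad \ptL(y\otimes w)=\mu_\ta(g_\ta^{-1}y)\,w.$$
They map $C(\Ho_{\ta\tb})$ to $C(\Ho_\ta)$ and $C(\Ho_\tb)$ respectively. This follows by iterating \cite[Lemma 3.3]{GHP2}, whose proof uses no finiteness.

\begin{Def}
A \emph{modified integral} on a set $\cS$ of tuples is a family of linear forms $\nu=\{\nu_\ta:C(\Ho_\ta)\to\K\}_{\ta\in\cS}$ such that, for all $\ta,\tb\in\cS$,
\begin{equation}\label{E:ambi}
\nu_\ta\circ\ptR=\nu_\tb\circ\ptL\quad\text{on }C(\Ho_{\ta\tb}).
\end{equation}
\end{Def}

When all tuples of $\cS$ have length one, this is a modified symmetrized integral in the sense of \cite[Definition 3.4]{GHP2}.

\begin{theo}\label{T:exist}
For $\ta$ separable and $x\in C(\Ho_\ta)$, the scalar
$$\mu'_\ta(x)=\mu_\ta(ux),\qquad\text{where }u\in\A_\ta\text{ and }N(u)=1,$$
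is independent of $u$. The family $\mu'$ is a modified integral on the set of all separable tuples. If $\Ho$ has finite type, then $\mu'_\ta\circ N=\mu_\ta$ and the pairing $\mu'_\ta(xx')$ on $C(\Ho_\ta)$ is nondegenerate.
\end{theo}
\begin{proof}
If $u$ and $u'$ have norm $1$, parts (1) and (2) of Lemma \ref{L:norm} give
$$\mu_\ta(ux)=\mu_\ta(N(u')ux)=\mu_\ta(u'N(ux))=\mu_\ta(u'x).$$
Now let $u\in\A_\ta$ and $v\in\A_\tb$ have norm $1$. By part (3), both $u\otimes g_\tb$ and $g_\ta^{-1}\otimes v$ have norm $1$ in $\A_{\ta\tb}$. So for $x\in C(\Ho_{\ta\tb})$,
$$\mu'_\ta(\ptR x)=\mu_{\ta\tb}\big((u\otimes g_\tb)x\big)=\mu_{\ta\tb}\big((g_\ta^{-1}\otimes v)x\big)=\mu'_\tb(\ptL x).$$
Finally, suppose $\A=\Ho$. For $y\in\Ho_\ta$ and $x\in C(\Ho_\ta)$ we have
$$\mu'_\ta(N(y)x)=\mu_\ta(uN(yx))=\mu_\ta(yx).$$
As $\mu_\ta$ is nondegenerate, the last two claims follow.
\end{proof}

\begin{rmq}\label{R:old}
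Let $\A_a=\prod_i\End_\K(V_i)$, with central idempotents $z_i$ and $\mu_a=\sum d_i\tr_{V_i}$. Using matrix units as a basis, one finds $N(z_i)=(\dim V_i/d_i)z_i$. The element $z_a=\sum(d_i/\dim V_i)z_i$ of \cite[Remark 3.6]{GHP2} therefore has norm $1$. Hence $\mu'_{(a)}$ is the modified integral of \cite[Theorems 3.5 and 4.2]{GHP2}. The element $z_a$ exists only when each $\dim V_i$ is invertible in $\K$. Theorem \ref{T:exist} does not need this.
\end{rmq}

\begin{theo}\label{T:unique}
Assume that $\Ho$ has finite type. Let $\nu$ be a modified integral on a nonempty set $\cS$.
\begin{enumerate}
\item There is a scalar $c(\nu)$ with $\nu_\ta\circ N=c(\nu)\mu_\ta$ for all $\ta\in\cS$.
\item If $\ta\in\cS$ is separable, then $\nu_\ta=c(\nu)\mu'_\ta$.
\item If $c(\nu)\ne0$, then every tuple of $\cS$ is separable.
\end{enumerate}
\end{theo}
\begin{proof}
For $y,y'\in\Ho_\ta$ and $w\in\Ho_\tb$, Lemma \ref{L:norm} gives
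\begin{align*}
\mu_\ta\big(y'\ptR N(y\otimes w)\big)&=\mu_{\ta\tb}\big(N(y'\otimes g_\tb)(y\otimes w)\big)\\
&=\mu_\ta(N(y')y)\mu_\tb(w)=\mu_\ta(y'N(y))\mu_\tb(w).
\end{align*}
By nondegeneracy, and by the same computation on the other side,
\begin{equation}\label{E:ptN}
\ptR N(y\otimes w)=\mu_\tb(w)N(y),\qquad \ptL N(y\otimes w)=\mu_\ta(y)N(w).
\end{equation}
Fix $\tb\in\cS$ and $w$ with $\mu_\tb(w)=1$. Applying \eqref{E:ambi} to $N(y\otimes w)$ proves (1), with $c(\nu)=\nu_\tb(N(w))$.

If $N(u)=1$, then each $x\in C(\Ho_\ta)$ equals $N(ux)$, so (2) follows from (1).

If $c(\nu)\neq0$, then (1) shows that $\mu_\ta$ vanishes on $\ker N$. In other words, $1$ is orthogonal to $\ker N$ for the nondegenerate pairing $\mu_\ta(yy')$. As $N$ is self-adjoint, $(\ker N)^\perp=\im N$. So $\ta$ is separable.
\end{proof}

Even the case $c(\nu)=0$ need not provide anything in a non-semisimple degree.

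\begin{Prop}\label{P:none}
There is a finite type pivotal Hopf $\C$-coalgebra over $\C$, with a nonzero symmetrized integral, such that for each $a\neq0$ the only modified integral on $\{(a)\}$ is zero.
\end{Prop}
\begin{proof}
Let $\Ho_a$ be the $8$-dimensional algebra generated by pairwise anticommuting elements $X,Y,K$ with $X^2=a$, $Y^2=0$ and $K^2=1$. Let $K$ be grouplike. For $v\in\{X,Y\}$ set $\Delta(v)=v\otimes1+K\otimes v$, $\ve(v)=0$ and $S(v)=vK$. This is a Hopf $\C$-coalgebra with pivot $K$. The coefficient of $XYK$ in the basis $X^iY^jK^k$ is a form $\mu$ satisfying \eqref{E:mu}.

In $\Ho_a\otimes\Ho_a$, each of $X\otimes1-K\otimes X$ and $Y\otimes1$ anticommutes with $\Delta(X)$, $\Delta(Y)$ and $\Delta(K)$. Their product therefore lies in $C(\Ho_{(a,a)})$. So does its product with $1\otimes z$ for $z$ central, which is
$$x=XY\otimes z-KY\otimes Xz.$$
For $a\neq0$ the center of $\Ho_a$ is spanned by $1$ and $XYK$. Hence $\mu(Kz)=\mu(KXz)=0$ and $\ptR x=0$. On the other hand $\ptL x=z$. Now \eqref{E:ambi} gives $\nu_{(a)}(z)=0$.
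\end{proof}

\section{The modified invariant}\label{S:inv}
In this section $\Ho$ is ribbon and $\mu$ is twist non-degenerate. The latter means that the values $\delta_\pm$ of the $0$-colored $\pm1$-framed unknots are nonzero.

A \emph{$G$-manifold} $(M,\omega)$ is a closed connected oriented $3$-manifold with a homomorphism $\omega:H_1(M)\to G$. A \emph{presentation} of it is an oriented surgery link $L\subset S^3$ whose components are colored by the values of $\omega$ on their meridians. A coloring of $L$ arises in this way exactly when the induced map $H_1(S^3\setminus L)\to G$ kills all longitudes. We put $\delta(L)=\delta_+^{-s_+}\delta_-^{-s_-}$, where $s_\pm$ count the positive and negative eigenvalues of the linking matrix. When $\delta_+\delta_-=1$, this is the normalization of \cite{GHP2}.

\subsection{String links}
An \emph{$\ta$-string link} is a framed oriented pure tangle with open strands colored $a_1,\dots,a_n$ from left to right, and possibly with closed $G$-colored components. We draw the open strands going upward. Let $\br T\in\Ho_\ta$ be its universal invariant, with $\mu$ applied to each closed component. We use the following properties.
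\begin{enumerate}
\item[(T1)] $\br T$ is an isotopy invariant and lies in $C(\Ho_\ta)$. Adding a split closed link $L$ multiplies it by the scalar $\br L$.
\item[(T2)] For an $\ta\tb$-string link, closing the strands of $\tb$ on the right applies $\ptR$. Closing those of $\ta$ on the left applies $\ptL$.
\item[(T3)] $\br T$ is unchanged when a closed component is reversed and its color negated. It is also unchanged by a colored handle slide of any strand over a closed component. In such a slide, only the component slid over changes color.
\end{enumerate}
These are contained in \cite{GHP2}. For (T1) and (T2), see Proposition 3.8 there and the proof of Lemma 3.9. For (T3), see Propositions 2.7 and 2.8 and the proof of Theorem 2.9, which uses $\mu$ only on the component slid over. In this notation, Virelizier's invariant is $\HV(M,\omega)=\delta(L)\br L$.

\subsection{Construction of the invariant}
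Fix a modified integral $\nu$ on a set $\cS$.

A \emph{marking} of type $\ta=(a_1,\dots,a_n)$ of a presentation $L$ is a parametrized embedded disk $D\subset S^3$ that meets $L$ transversally and positively in $n$ points of its horizontal diameter. We require these points to lie on distinct components, colored $a_1,\dots,a_n$ in order. Cutting $S^3$ along $D$ gives an $\ta$-string link $T_D$, well defined up to isotopy. For $\ta\in\cS$, set
$$\F(L,D)=\delta(L)\,\nu_\ta(\br{T_D}).$$
Until the end of the proof of Theorem \ref{T:inv}, all markings have their type in $\cS$.

\begin{Lem}\label{L:switch}
If $D$ and $D'$ are disjoint markings of $L$ and no component meets both, then $\F(L,D)=\F(L,D')$.
\end{Lem}
\begin{proof}
Let $\ta$ and $\tb$ be their types. Join the right end of $D$ to the left end of $D'$ by a thin band that misses $L$ and respects orientations. Cutting along the resulting disk gives an $\ta\tb$-string link. Its right partial closure is $T_D$ and its left partial closure is $T_{D'}$. Now use (T2) and \eqref{E:ambi}.
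\end{proof}

Let $\tb=(b_1,\dots,b_m)$ have entries in $\im\omega$. A \emph{stabilization} of $L$ of type $\tb$ is a pair $(Z,B)$ obtained as follows. Choose disjoint framed oriented knots $P_j\subset S^3\setminus L$ with $\omega(P_j)=-b_j$. They exist because $H_1(S^3\setminus L)\to H_1(M)$ is onto. Let $P_j^*$ be a small $0$-framed positive meridian of $P_j$. Color $P_j$ by $0$ and $P_j^*$ by $b_j$, and put $Z=\bigcup_j(P_j\cup P_j^*)$. The condition on $\omega(P_j)$ says exactly that the coloring of $L\cup Z$ kills all longitudes. Finally, $B$ is a marking of $L\cup Z$ that meets $P_1^*,\dots,P_m^*$ in this order.

By an isotopy fixing $L$, we can shrink $Z$, $B$ and the small disks bounded by the $P_j^*$ into a thin neighborhood of a graph. General position then makes them disjoint from any given marking of $L$, or from any given band attached to $L$.

\begin{Lem}\label{L:stab}
The link $L\cup Z$ presents $(M,\omega)$. For every marking $D$ of $L$ we have $\F(L,D)=\F(L\cup Z,B)$.
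\end{Lem}
\begin{proof}
A slide over $P_j^*$ changes a crossing of $P_j$ with another strand or with itself. Such slides turn $L\cup Z$ into the split union of $L$ and $m$ Hopf links, without changing the colors of $L$. Each Hopf link has a $0$-framed component, so it presents $S^3$ and its colors are $0$. This proves the first claim.

We may assume that $D$ misses $Z\cup B$. The slides can then be performed in the ball $S^3\setminus D$, where the $P_j^*$ are closed components. By (T1), (T3) and $\HV(S^3,0)=1$, we get $\F(L,D)=\F(L\cup Z,D)$. Lemma \ref{L:switch} replaces $D$ by $B$.
\end{proof}

We say that $(M,\omega)$ is \emph{$\cS$-admissible} if some tuple of $\cS$ has all its entries in $\im\omega$. We say that it is \emph{separable} if this holds for some separable tuple.

\begin{theo}\label{T:inv}
Every $\cS$-admissible $G$-manifold has a marked presentation $(L,D)$, and $\HV_\nu(M,\omega)=\F(L,D)$ is an invariant of $(M,\omega)$. In particular,
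$$\HV'(M,\omega)=\delta(L)\,\mu_\ta\big(u\br{T_D}\big),\qquad N(u)=1,$$
is an invariant of separable $G$-manifolds, where $D$ is any marking of separable type $\ta$.
\end{theo}
\begin{proof}
A stabilization provides a marked presentation. Let $(L,D)$ and $(L',D')$ be two of them. By Kirby's theorem (see \cite[Section 5.3]{GS}), the colored links $L$ and $L'$ are related by isotopies, orientation reversals, colored handle slides, and additions and deletions of split $0$-colored $\pm1$-framed unknots. We can do all additions first and all deletions last. By (T1), adding such unknots far from $D$ or $D'$ does not change $\F$. So we may assume that the sequence $L=L^0,\dots,L^k=L'$ uses only the first three kinds of moves.

Choose a stabilization $(Z^0,B^0)$ of $L^0$ with type in $\cS$, and carry it along the sequence. It follows each ambient isotopy, and it is moved off the band before each slide. We obtain marked links $(L^i\cup Z^i,B^i)$. The moves leave the colors of $Z^i$ unchanged, and the coloring still kills all longitudes. Hence $(Z^i,B^i)$ is a stabilization of $L^i$.

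All components of $L^i$ are closed in $T_{B^i}$. By (T1) and (T3), $\F(L^i\cup Z^i,B^i)$ is therefore independent of $i$. Lemma \ref{L:stab}, applied at both ends, gives $\F(L,D)=\F(L',D')$. The last statement is the case $\nu=\mu'$.
\end{proof}

If $\omega$ takes a semisimple value, we can use a marking of length one. By Remark \ref{R:old}, $\HV'$ then agrees with the invariant of \cite{GHP2}.

\subsection{Comparison and non-vanishing}
\begin{Prop}\label{P:compare}
Let $(M,\omega)$ be separable.
\begin{enumerate}
\item $\HV(M,\omega)=\ve(\Lambda)\HV'(M,\omega)$. This is zero if $\A_0$ is not semisimple.
\item Suppose that $\Ho$ has finite type, that $\nu$ is a modified integral on $\cS$, and that $(M,\omega)$ is $\cS$-admissible. Then $\HV_\nu(M,\omega)=c(\nu)\HV'(M,\omega)$. This is zero if $\cS$ contains a non-separable tuple.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Let $D$ have separable type $\ta$ and put $x=\br{T_D}=N(ux)$. By Lemma \ref{L:norm},
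$$\br L=\mu_\ta(g_\ta x)=\mu_\ta(N(g_\ta)ux)=\ve(\Lambda)\mu'_\ta(x).$$
By Maschke's theorem, $\ve(\Lambda)\neq0$ only if $\A_0$ is semisimple.

(2) Take $\ta\in\cS$ and a separable tuple $\tb$, both with entries in $\im\omega$. A stabilization gives a presentation with a marking $D$ of type $\ta\tb$. This tuple is separable by Lemma \ref{L:norm}(3), so $\br{T_D}=N(y)$ for some $y$. By \eqref{E:ptN} and Theorem \ref{T:unique}(1),
$$\nu_\ta(\ptR\br{T_D})=c(\nu)\mu_{\ta\tb}(y)=c(\nu)\mu'_{\ta\tb}(\br{T_D}).$$
Now use (T2) and Theorem \ref{T:unique}(3).
\end{proof}

In particular, let $\Ho$ have finite type and let $(M,\omega)$ be separable with no semisimple value. Then every invariant given by \cite[Theorem 3.11]{GHP2} is either undefined or zero on $(M,\omega)$.

We call the core \emph{factorizable} if the R-matrix of $\Ho_0$ lies in $\A_0\otimes\A_0$ and makes $\A_0$ a factorizable Hopf algebra. In that case $\mu$ is twist non-degenerate, and the Drinfeld map sends an integral to a nonzero cointegral (see \cite{CW,DGP1}). So a $0$-colored strand encircled by a $0$-colored $0$-framed meridian has invariant $\zeta\Lambda$ for some $\zeta\in\K^\times$.

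\begin{theo}\label{T:nonzero}
Assume that the core is factorizable, and let $\ta=(a_1,\dots,a_n)$ be separable. There is a $G$-manifold $(M,\omega)$, with $\im\omega$ generated by $a_1,\dots,a_n$, such that
$$\HV'(M,\omega)=\zeta^{n+1}\dim C(\A_\ta).$$
In characteristic zero this value is nonzero.
\end{theo}
\begin{proof}
Take $n$ parallel copies of a planar zigzag that rises, descends and rises again while moving to the right. Give them the blackboard framing and the colors $a_1,\dots,a_n$. Number the $3n$ vertical segments from the left. For $1\le k\le n$, add a horizontal circle around segments $n-k+1,\dots,n+k$. Above these circles, add one more around segments $n+1,\dots,3n$. All circles are $0$-framed and $0$-colored. Call this string link $T$. Its closure $L$ has zero linking matrix. So $L$ presents a $G$-manifold with the required image, and $\delta(L)=1$.

By the rules for doubling and reversing a strand \cite[Propositions 2.7 and 2.8]{GHP2}, each circle can be replaced by $\zeta$ times the iterated coproduct of $\Lambda$ on the segments it surrounds, with $S$ applied on descending segments. Since $\Lambda x=x\Lambda=\ve(x)\Lambda$, the $k$th circle absorbs the contribution of the $(k+1)$st to the inner $2k$ segments, for $k<n$. The first $n$ circles thus place a separate copy of $\zeta\Lambda_{(1)}\otimes S(\Lambda_{(2)})$ on each pair of segments $(j,2n+1-j)$.

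Read the $n$ strands as one strand with beads in $\A_\ta$. Up to the factor $\zeta^{n+1}$, we meet the beads $p,\,g,\,r,\,q,\,g^{-1},\,s$ in this order, with sums implied. Here $p\otimes q$ comes from the first $n$ circles, $r\otimes s$ from the last circle, and $g^{\pm1}$ from the cap and the cup. Let $\{f_k\},\{f^k\}$ be dual bases of $\A_\ta$ for $\mu_\ta$. The two formulas of \eqref{E:cas} give
$$p\otimes g^{-1}q=\sum_k f_k\otimes f^k,\qquad rg\otimes s=\sum_i\Delta_\ta(e_i)\otimes\Delta_\ta(e^i).$$
Therefore
$$\br T=\zeta^{n+1}s\,(g^{-1}q)(rg)\,p=\zeta^{n+1}\sum_kN(f^k)f_k.$$
Now $\sum_k\mu_\ta(uN(f^k)f_k)$ is the trace of $y\mapsto uN(y)$ on $\A_\ta$. It equals the trace of $y\mapsto N(uy)$. By Lemma \ref{L:norm}(1), this last map is a projection onto $C(\A_\ta)$.
\end{proof}

\section{Examples}\label{S:ex}
\subsection{Unrolled quantum groups}
Let $\mathfrak g$ be a simple complex Lie algebra, with Cartan subalgebra $\mathfrak h$, simple roots $\alpha_i$, root lattice $Q$ and Weyl vector $\rho$. Normalize the form $(\,,)$ so that short roots have square length $2$, and let $Q^*\supset Q$ be the dual lattice. Let $\ell$ be odd, larger than the Coxeter number, and prime to $[Q^*:Q]$. Put $\xi^x=\exp(2\pi ix/\ell)$ and $G=\mathfrak h^*/Q$.

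We first carry over to $\mathfrak g$ the construction given for $\mathfrak{sl}_2$ in \cite[Section 4]{GHP2}. Consider the quantum group at $\xi$ with generators $E_i$, $F_i$ and $K_\lambda$ for $\lambda\in\mathfrak h^*$, in which the $\ell$th powers of all root vectors are zero. The $K_\lambda$ are grouplike, and
$$\Delta(E_i)=1\otimes E_i+E_i\otimes K_{\alpha_i},\qquad \Delta(F_i)=K_{-\alpha_i}\otimes F_i+F_i\otimes1.$$
A \emph{weight module} is a finite dimensional $\mathfrak h^*$-graded module on which $K_\lambda$ acts in weight $\lambda'$ by $\xi^{(\lambda,\lambda')}$. It has degree $a\in G$ if its weights lie in $a$. Weight modules form a ribbon category $\cW$ with pivot $g=K_{2(1-\ell)\rho}$, see \cite[Theorem 19]{GP} and \cite[Section 2]{GHP1}. The R-matrix is the product of the usual quasi R-matrix and the operator $\xi^{(\lambda,\lambda')}$ on weights $\lambda,\lambda'$.

Let $\U_a$ be the quotient by the relations $K_{\ell\kappa}=\xi^{\ell(\kappa,a)}$ for $\kappa\in Q^*$. Let $\A_a\subset\U_a$ be generated by the $E_i$, the $F_i$ and the $K_\kappa$ with $\kappa\in Q^*$. By the PBW theorem, $\dim\A_a=\ell^{\dim\mathfrak g}$ and
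\begin{equation}\label{E:dec}
\U_a=\bigoplus_{\lambda\in\mathfrak h^*/Q^*}K_\lambda\A_a.
\end{equation}
Our assumptions on $\ell$ make $\A_0$ the small quantum group, and it is factorizable \cite{Ly}, hence unimodular.

\begin{Prop}
$\U$ is a ribbon Hopf $G$-coalgebra with a symmetrized integral, and $\A$ is a factorizable core.
\end{Prop}
\begin{proof}
Fix $\lambda_0\in a$ and $\lambda_0'\in b$. For $\lambda\in a$ and $\lambda'\in b$,
$$\xi^{(\lambda,\lambda')}=\xi^{-(\lambda_0,\lambda_0')}\,\xi^{(\lambda,\lambda_0')+(\lambda_0,\lambda')}\,\xi^{(\lambda-\lambda_0,\lambda'-\lambda_0')}.$$
The middle factor is the action of $K_{\lambda_0'}\otimes K_{\lambda_0}$. The last factor is $\ell Q$-periodic in both variables, so it is the action of an element of $\A_a\otimes\A_b$. The R-matrix is thus given by an element of $\U_a\otimes\U_b$. For $a=b=0$ it is the standard one of $\A_0$. By the PBW theorem, $\U_a$ acts faithfully on the sum of the weight modules induced from the weights $\lambda\in a$ of its Cartan part. The ribbon axioms for $\U$ therefore follow from those of $\cW$.

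Let $F$ and $E$ be PBW monomials in the negative and positive root vectors. Set $\mu(FEK_\lambda)=0$ unless $F$ and $E$ both have top degree and $\lambda\in\ell Q^*$. For the top monomials set $\mu(FE)=1$. The only terms of a coproduct on which $\mu\otimes\Id$ or $\Id\otimes\mu$ can be nonzero come from top monomials, and are respectively
$$FEK_\lambda\otimes g^{-1}K_\lambda\qquad\text{and}\qquad gK_\lambda\otimes FEK_\lambda.$$
This proves \eqref{E:left} and the first identity of \eqref{E:mu}.

On a unimodular Hopf $G$-coalgebra of finite type, a right integral $\phi$ is unique up to a scalar and satisfies $\phi(xy)=\phi(S^2(y)x)$, see \cite{V2,Ha}. Taking $\phi=\mu(g^{-1}\,\cdot\,)$ shows that $\mu$ is a trace on $\A$. By \eqref{E:left}, $\mu\circ S$ also satisfies the first identity of \eqref{E:mu}, so it is proportional to $\mu$ on $\A$. They are equal because $S$ fixes the cointegral of $\A_0$. Both properties extend to $\U$, since $\mu$ vanishes on the other summands of \eqref{E:dec} and is invariant under conjugation by each $K_\lambda$.
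\end{proof}

Each root $\beta$ defines a character $\chi_\beta(a)=\exp(4\pi i(\beta,a))$ of $G$.

\begin{theo}\label{T:qg}
A tuple $(a_1,\dots,a_n)$ is separable if and only if, for every root $\beta$, there is $j$ with $\chi_\beta(a_j)\ne1$.
\end{theo}
\begin{proof}
\emph{Sufficiency.} We use two known results. First, $H^\bullet(\A_0,\C)$ is isomorphic, as an algebra with $\mathfrak g$-action, to the coordinate ring of the nilpotent cone $\mathcal N$, with linear functions in degree $2$ \cite{GK}. Second, $H^\bullet(\A_0,X)$ is finitely generated over it for every finite dimensional module $X$ \cite[Theorem 1.2.4]{BNPP}.

For $\gamma\in Q$, let $\sigma_\gamma$ be the one dimensional module of weight $\ell\gamma$. Let $X$ be a weight module of degree $0$. Resolve $\C$ by projective weight modules and split $\A_0$-linear maps into homogeneous parts. Since $Q\cap\ell Q^*=\ell Q$, this gives
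$$H^\bullet(\A_0,X)=\bigoplus_{\gamma\in Q}\Ext^\bullet_\cW(\sigma_\gamma,X).$$
For $X=\C$ this is the weight decomposition for $\mathfrak g$. So the root coordinates on $\mathcal N$ are classes $x_\beta\in\Ext^2_\cW(\sigma_\beta,\C)$, one for each root $\beta$.

If $V$ has degree $a$, the double braiding on $\sigma_\beta\otimes V$ is the scalar $\chi_\beta(a)$. On $\C\otimes V$ it is the identity. It is a natural automorphism of the exact functor $-\otimes V$, so
\begin{equation}\label{E:kill}
(\chi_\beta(a)-1)\,x_\beta\otimes\Id_V=0\quad\text{in }\Ext^2_\cW(\sigma_\beta\otimes V,V).
\end{equation}

Let $V_j$ be a simple $\A_{a_j}$-module. It is a highest weight module, so it lifts to a weight module of degree $a_j$. Put $W=V_1\otimes\cdots\otimes V_n$. Let $Y$ be a simple $\A_0$-module, also lifted, and put $X=Y\otimes W\otimes W^*$. For each root $\beta$, use the braiding to move to the front of $X$ a factor $V_j$ with $\chi_\beta(a_j)\ne1$. Then \eqref{E:kill} shows that $x_\beta\otimes\Id_X=0$. Hence every $x_\beta$ annihilates
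$$H^\bullet(\A_0,X)=\Ext^\bullet_{\A_0}(W\otimes W^*,Y).$$
The quotient of $\C[\mathcal N]$ by the $x_\beta$ is finite dimensional, because $\mathcal N\cap\mathfrak h=\{0\}$. By finite generation, these Ext groups vanish in large degree for every simple $Y$. So $W\otimes W^*$ has finite projective dimension over the self-injective algebra $\A_0$, and is projective. Then $W\otimes W^*\otimes W$ is projective, and so is its direct summand $W$. Proposition \ref{P:crit} applies.

\emph{Necessity.} Suppose $\chi_\beta(a_j)=1$ for all $j$. After multiplying by a monomial, we regard the character of a weight module of a given degree as an element of $\C[Q]$. The element $e^\beta-\xi$ is prime in this ring, since $\beta$ belongs to a basis of $Q$.

A weight module that is projective over $\A_a$ is free, with a homogeneous basis, over the local algebra generated by the $F_i$. Its character is then divisible by
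$$\prod_{\gamma>0}\big(1+e^{-\gamma}+\cdots+e^{-(\ell-1)\gamma}\big),$$
where $\gamma$ runs over the positive roots, and hence by $e^\beta-\xi$. Characters are multiplicative. By Proposition \ref{P:crit}, it is therefore enough to find, for each $a$ with $\chi_\beta(a)=1$, a weight module of degree $a$ whose character is not divisible by $e^\beta-\xi$.

The Lusztig automorphisms preserve the ideal generated by the $\ell$th powers of the root vectors (see \cite{DK}). Twisting by them acts on characters through the Weyl group. So we may assume $\beta=\alpha_i$. For $\lambda\in a$ the number $2(\lambda,\alpha_i)$ is an integer, and $2(\alpha_i,\alpha_i)$ is prime to $\ell$. Adding a multiple of $\alpha_i$ to $\lambda$, we arrange that $\xi^{2(\lambda,\alpha_i)}=1$.

Let $v$ be the highest vector of the simple module of highest weight $\lambda$. All the $E_k$ kill $F_iv$, so $F_iv=0$. Thus $\lambda$ is the only weight of this module in $\lambda+\Z\alpha_i$. A multiple of $e^{\alpha_i}-\xi$ cannot have exactly one term in a coset of $\Z\alpha_i$, so this module has the required property.
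\end{proof}

\begin{Cor}\label{C:qg}
\leavevmode
\begin{enumerate}
\item The invariant $\HV'$ of $\U$ is defined whenever $\chi_\beta\circ\omega\ne1$ for every root $\beta$.
\item Let $\Gamma\subset G$ be a finitely generated subgroup on which no $\chi_\beta$ is trivial. There is $(M,\omega)$ with $\im\omega=\Gamma$, $\HV(M,\omega)=0$ and $\HV'(M,\omega)\ne0$.
\item If $\mathfrak g$ has rank at least $2$, then $\Gamma=\frac14Q^*/Q$ is such a subgroup, and no $\A_a$ with $a\in\Gamma$ is semisimple.
\item The modified integral $\mu'$ of $\U$ extends to no larger set of tuples.
\end{enumerate}
\end{Cor}
\begin{proof}
Parts (1) and (2) follow from Theorems \ref{T:qg}, \ref{T:inv} and \ref{T:nonzero} and Proposition \ref{P:compare}(1).

For (3), as $a$ runs over $\Gamma$, the map $\beta\mapsto\chi_\beta(a)$ runs over all homomorphisms $Q\to\{\pm1\}$. No root lies in $2Q$, so no $\chi_\beta$ is trivial on $\Gamma$. If $\alpha_i$ and $\alpha_j$ are adjacent, each such homomorphism is trivial on one of the roots $\alpha_i$, $\alpha_j$, $\alpha_i+\alpha_j$. So no tuple $(a)$ with $a\in\Gamma$ is separable.

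For (4), suppose that $\nu$ extends $\mu'$ to a tuple $\ta$. Choose a separable tuple $\tb$ and $w\in\A_\tb$ of weight zero with $\mu_\tb(w)=1$. The norm preserves weights. So for $y\in\A_\ta$ of weight zero, $N(y\otimes w)$ commutes with all the $\Delta(K_\lambda)$ and lies in $C(\U_{\ta\tb})$. By Lemma \ref{L:norm}(2), $\mu'_\tb(N(w))=1$. Equations \eqref{E:ambi} and \eqref{E:ptN}, the latter for $\A$, now give $\nu_\ta(N(y))=\mu_\ta(y)$. Since $\mu_\ta$ vanishes in nonzero weights, it vanishes on the kernel of $N$ in $\A_\ta$. As in the proof of Theorem \ref{T:unique}(3), $\ta$ is separable.
\end{proof}

\subsection{A finite example with no semisimple degree}
Let $\pi:\Pi\to G$ be a surjection of finite groups, and let $\K$ have characteristic $p$. The Drinfeld double of $\Pi$ has basis $\delta_xt$ with $x,t\in\Pi$. Let $\Ho_a$ be spanned by the $\delta_xt$ with $\pi(x)=a$. This is a ribbon Hopf $G$-coalgebra of finite type. It has $g=1$, $\mu(\delta_xt)=1$ if $t=1$ and $0$ otherwise, $\Lambda=\delta_1\sum_t t$ and $\delta_\pm=1$.

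For a tuple $\mathbf x$ lifting $\ta$, put $\delta_{\mathbf x}=\bigotimes_j\delta_{x_j}$. Formula \eqref{E:cas} gives $N(\delta_{\mathbf x})=\sum_t\delta_{t\mathbf xt^{-1}}$. Suppose that every such $\mathbf x$ has a centralizer $\Pi_{\mathbf x}$ of order prime to $p$. Then $u=\sum|\Pi_{\mathbf x}|^{-1}\delta_{\mathbf x}$, summed over representatives of the conjugacy classes of lifts, has norm $1$.

For this algebra the beads record the Wirtinger relations, and $\mu$ forces the longitudes to be trivial. So $\mu_\ta(\delta_{\mathbf x}\br{T_D})$ counts the lifts $\pi_1(M)\to\Pi$ of $\omega$ that send the marked meridians to $\mathbf x$. If the entries of $\ta$ lie in $\im\omega$, then $\HV'(M,\omega)$ is thus the reduction modulo $p$ of the $p$-integral rational number
$$\frac{\#\{\varphi:\pi_1(M)\to\Pi\mid\pi\circ\varphi=\omega\}}{|\Pi|}.$$

Take $p$ odd, $G=(\Z/2)^2$ and $\Pi=\mathbb F_p^3\rtimes G$, where $G$ acts by its three nontrivial characters. Every element of $\Pi$ centralizes a coordinate line of $\mathbb F_p^3$, so no $\Ho_a$ is semisimple. A lift of a generating pair of $G$ centralizes no nonzero vector, so such a pair is separable. Let $M$ be the quotient of $S^3$ by the quaternion group of order $8$, and let $\omega:H_1(M)\to G$ be an isomorphism. The lifts of $\omega$ correspond to the $1$-cocycles with values in $\mathbb F_p^3$. As $p$ is odd, these are the $p^3$ coboundaries. Hence $\HV(M,\omega)=0$, while $\HV'(M,\omega)=1/4$.

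\end{document}
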